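\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newenvironment{claimproof}{\begin{proof}[Proof of Claim~\theclaim]\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\polyn}{n^{\Oh(1)}}
\DeclareMathOperator{\Ima}{Im}

\title{\textsc{A Short Proof that Tree Containment\\ Above Minimum Degree is FPT}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The greedy argument known as Chv\'atal's Lemma embeds any tree on $\delta(G)+1$ vertices in a graph $G$ of minimum degree $\delta(G)$. Fomin, Golovach, Sagunov, and Simonov proved that for trees on at most $\delta(G)+k$ vertices, containment in an $n$-vertex graph $G$ can be decided by a randomized algorithm in time $2^{k^{\Oh(1)}}\cdot\polyn$. We give a short proof of their theorem. Our algorithm is deterministic and runs in time $2^{\Oh(k^2)}\cdot\polyn$.

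The proof combines one exchange argument with color coding.
\end{abstract}

\section{Introduction}

\textsc{Tree Containment} asks whether a given tree $T$ is isomorphic to a subgraph of a given $n$-vertex graph $G$. The problem includes \textsc{Hamiltonian Path}, so it is \textsf{NP}-complete. It becomes trivial when the tree is small compared with the minimum degree $\delta(G)$.

\begin{lemma}[Chv\'atal's Lemma \cite{Chvatal77}]\label{lem:chvatal}
Every tree with at most $\delta(G)+1$ vertices is contained in $G$.
\end{lemma}

Fomin, Golovach, Sagunov, and Simonov~\cite{FGSS24} showed that the problem is fixed-parameter tractable (\textsf{FPT}) above this guarantee. For trees on at most $\delta(G)+k$ vertices, they gave a randomized algorithm that runs in time $2^{k^{\Oh(1)}}\cdot\polyn$, has no false positives, and succeeds with probability at least $\frac12$. Their proof rests on five separate theorems. These distinguish instances by the diameter of $T$, the number of leaves at one vertex, the edge cuts of $T$, the order of $G$, and the existence of so-called escape vertices in $G$. We give a short proof of the following stronger statement.

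\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an $n$-vertex graph $G$, an integer $k$, and a tree $T$ with at most $\delta(G)+k$ vertices, decides in time $2^{\Oh(k^2)}\cdot\polyn$ whether $G$ contains $T$ as a subgraph.
\end{theorem}

In particular, this answers the question from~\cite{FGSS24} of whether randomness can be avoided. The only result we use without proof is the standard construction of perfect hash families~\cite{NSS95}.

\paragraph{Related Work}
We mention the results closest to Theorem~\ref{thm:main}. The origins of the individual ideas in the proof are given in Section~\ref{sec:ideas}.

\medskip\noindent\textsl{Extremal Graph Theory.}
Let $G$ be connected and have at least as many vertices as $T$. Guo and Volkmann~\cite{GV95} showed that $G$ contains $T$ if $T$ has $\delta(G)+2$ vertices and is not a star. Yan and Peng~\cite{YP21} determined the exceptions for trees with $\delta(G)+3$ vertices and maximum degree at most $\delta(G)$. Havet, Reed, Stein, and Wood~\cite{HRSW20} proved that, for some constant $\gamma>0$, minimum degree at least $(1-\gamma)m$ and maximum degree at least $m$ together force every tree with $m$ edges. Further degree conditions are surveyed by Stein~\cite{Stein20}. The best known of them, the Erd\H{o}s--S\'os conjecture on the average degree, was proved in 2026; see~\cite{RS26}.

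\medskip\noindent\textsl{Algorithms.}
The color coding method of Alon, Yuster, and Zwick~\cite{AYZ95} solves \textsc{Tree Containment} in time $2^{\Oh(|V(T)|)}\cdot\polyn$. This suffices for Theorem~\ref{thm:main} when $\delta(G)=\Oh(k^2)$. On the negative side, for every fixed $\varepsilon>0$ the problem remains \textsf{NP}-complete for trees with at most $(1+\varepsilon)\delta(G)$ vertices~\cite{FGSS24}. For paths and cycles, \textsf{FPT} algorithms are known above Dirac's bound $2\delta(G)$~\cite{FGSS22}.

\section{Definitions and preliminaries}

Graphs are finite and simple. We write $|G|$ for the number of vertices of $G$, and $N(v)$ for the set of neighbors of a vertex $v$ in $G$. A vertex of a tree is \emph{inner} if its degree is at least two. An \emph{embedding} of a tree $S$ in $G$ is an injection $\varphi\colon V(S)\to V(G)$ that maps edges to edges. Its image is denoted by $\Ima\varphi$, and the vertices of $G$ outside the image are \emph{free}.

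We use Lemma~\ref{lem:chvatal} in its usual extension form.

\begin{proposition}[\cite{Chvatal77}]\label{prop:greedy}
Let $H$ be a graph and let $F$ be a tree with $|F|\le\delta(H)+1$. Then every embedding of a subtree of $F$ in $H$ extends to an embedding of $F$.
\end{proposition}

\begin{proof}
Add the missing vertices one at a time, keeping the embedded part connected. Before each step at most $\delta(H)$ vertices are in use, so each of them has a free neighbor.
\end{proof}

The main work concerns the following instances.

\begin{definition}[Reduced instance]\label{def:reduced}
A triple $(G,T,k)$ with $k\ge1$ is \emph{reduced} if $G$ is connected, $|G|\ge|T|$, and the number $\delta:=|T|-k$ satisfies $18k^2\le\delta\le\delta(G)$.
\end{definition}

Thus $|T|=\delta+k$, and every vertex of $G$ has degree at least $\delta$. The symbol $\delta$ without an argument always has this meaning.

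\begin{definition}[Certificate]\label{def:certificate}
Let $t\in V(T)$, $w\in V(G)$, and $A\subseteq V(G)$. A \emph{$(t,w,A)$-certificate} is an embedding $\varphi$ of a subtree of $T$ that contains $t$ and has at most $16k^2$ vertices, such that
\[
\varphi(t)=w\qquad\text{and}\qquad|A\cup\Ima\varphi|\ge|T|.
\]
\end{definition}

The next observation will be used to extract a certificate from an embedding of the whole tree.

\begin{lemma}\label{lem:outside}
Let $\sigma$ be an embedding of $T$ in $G$, and let $A\subseteq V(G)$ with $|A|\ge\delta$. Then $|A\cup\sigma(X)|\ge|T|$ for some set $X\subseteq V(T)$ with $|X|\le k$.
\end{lemma}

\begin{proof}
If $|A|\ge|T|$, take $X=\emptyset$. Otherwise, $\sigma$ maps at least $|T|-|A|$ vertices outside $A$. Let $X$ consist of exactly $|T|-|A|\le k$ of them.
\end{proof}

\section{Main ideas and structure of the proof of Theorem~\ref{thm:main}}\label{sec:ideas}

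We show that in a reduced instance, $G$ contains $T$ if and only if there is a $(t,w,A)$-certificate for some $w\in V(G)$. Here $t$ is an explicit vertex of $T$, and $A$ is an explicit set depending on $w$. Certificates are small, so color coding finds them.

\medskip\noindent\textbf{Idea I.} \emph{Count the vertices placed outside one set.}

\noindent
Suppose that $t$ is adjacent to $k$ leaves and is mapped to $w$. The rest of the tree can be embedded greedily, and the leaves fit precisely when enough vertices have been placed outside $N(w)$. So $A=N(w)$ works. This idea, together with the use of color coding to find a small subtree that hits the complement of $N(w)$, comes from~\cite[Section~4]{FGSS24}. We apply it in Section~\ref{sec:few} to trees with few inner vertices.

\medskip\noindent\textbf{Idea II.} \emph{For all other trees, add to $N(w)$ the vertices that share almost $\delta$ neighbors with $w$.}

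\noindent
With this larger set $A$, the same criterion is exact for every tree with many inner vertices, whatever the structure of $G$. This is the new point of the proof, and it is established in Section~\ref{sec:many}. We extend a certificate as far as possible and show that, if the process gets stuck, then all of $A$ is in use. That is impossible, since $A$ and the image together have at least $|T|$ vertices.

Two exchanges are needed. First, a free vertex adjacent to almost all of the image can take over the role of an embedded vertex. This is the swap used in~\cite[Section~7]{FGSS24} for graphs with few vertices, and it resembles the packing argument of Sauer and Spencer~\cite{SS78}. Second, if no such free vertex exists, then the free vertices induce a graph of minimum degree more than $3k$, and a small branch of $T$ can be moved there. Splitting off small branches at one vertex and embedding them away from the occupied part of $G$ is a technique that also appears in~\cite{HRSW20}.

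\section{Trees with few inner vertices}\label{sec:few}

\begin{theorem}\label{thm:few}
Let $(G,T,k)$ be reduced, and let $T$ have at most $15k$ inner vertices. Then some vertex $t$ of $T$ is adjacent to at least $k$ leaves. For any such $t$, the graph $G$ contains $T$ if and only if a $(t,w,N(w))$-certificate exists for some $w\in V(G)$.
\end{theorem}

\begin{proof}
If every inner vertex were adjacent to at most $k-1$ leaves, we would have $|T|\le15k^2<\delta$. Hence $t$ exists. Let $L$ be a set of $k$ leaves adjacent to $t$.

Let $\sigma$ be an embedding of $T$, and put $w=\sigma(t)$. Take the set $X$ given by Lemma~\ref{lem:outside} for $A=N(w)$. The inner vertices of $T$ together with $X$ induce a subtree that contains $t$ and has at most $16k$ vertices. The restriction of $\sigma$ to this subtree is a certificate.

Conversely, take a $(t,w,N(w))$-certificate. Any vertex of $L$ that it embeds is mapped into $N(w)$, so we still have a certificate after deleting these vertices. Since $|T-L|=\delta$, Proposition~\ref{prop:greedy} extends it to an embedding of $T-L$, with image $U$ say. Then $|N(w)\setminus U|=|N(w)\cup U|-|U|\ge|T|-\delta=k$. Thus $w$ has $k$ free neighbors, and we map $L$ to them.
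\end{proof}

\section{Trees with many inner vertices}\label{sec:many}

Throughout this section, $(G,T,k)$ is reduced and $T$ has more than $15k$ inner vertices.

We first choose $t$. Root $T$ arbitrarily, and let $t$ be a deepest vertex with at least $k$ proper descendants. The subtree below each child of $t$, including that child, has at most $k$ vertices. Take a minimal family of these subtrees with at least $k$ vertices in total. We call its members \emph{branches} and write $R$ for the set of their vertices. Then
\begin{equation}\label{eq:branches}
\text{each branch is a component of $T-t$ with at most $k$ vertices, and $k\le|R|<2k$.}
\end{equation}
From now on $T$ is rooted at $t$. For $w\in V(G)$, define
\[
A_w=N(w)\cup\{z\in V(G): |N(z)\cap N(w)|\ge\delta-2k\}.
\]

\begin{theorem}\label{thm:many}
The graph $G$ contains $T$ if and only if a $(t,w,A_w)$-certificate exists for some $w\in V(G)$.
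\end{theorem}

\subsection{Extending a certificate}

\begin{lemma}\label{lem:exchange}
If a $(t,w,A_w)$-certificate exists, then $G$ contains $T$.
\end{lemma}

\begin{proof}
Write $A=A_w$. Call an embedding $\varphi$ of a subtree $S$ of $T$ \emph{good} if
\[
R\cup\{t\}\subseteq V(S),\qquad\varphi(t)=w,\qquad|A\cup\Ima\varphi|\ge|T|.
\]
Since $16k^2+2k\le\delta$, the certificate extends to a good embedding by Proposition~\ref{prop:greedy}. Choose a good embedding $\varphi$ with $|S|$ maximum, put $U=\Ima\varphi$, and suppose that $S\ne T$. Below, ``free'' always means outside $U$.

Take an edge $xy$ of $T$ with $x\in V(S)$ and $y\notin V(S)$, and let $v=\varphi(x)$. We have $x\notin R$, because all neighbors of vertices in $R$ belong to $S$. By maximality, $v$ has no free neighbor. Thus $N(v)\subseteq U$, and in particular $|U|\ge\delta$.

For $z\in V(G)$, let $B_z$ be the set of vertices of $T$ that are not mapped into $N(z)$, including all vertices outside $S$. Then $|B_z|=|T|-|N(z)\cap U|$. In particular, $|B_v|\le k$. Note also that $x\in B_v$.

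\begin{claim}\label{cl:swap}
Every free vertex has fewer than $\delta-3k$ neighbors in $U$.
\end{claim}

\begin{claimproof}
Suppose that a free vertex $z$ has at least $\delta-3k$ neighbors in $U$. Then $|B_z|\le4k$, so the set $B=B_v\cup B_z$ has at most $5k$ vertices. As $T$ has more than $15k$ inner vertices, some inner vertex $p$ is not in $B$ and is neither the parent nor the grandparent of a vertex in $B$. Let $c$ be a child of $p$. Then neither $c$ nor any neighbor of $c$ in $T$ belongs to $B$. Consequently, $c\notin\{t,x\}$, the vertex $c$ is mapped into $N(v)$, and all neighbors of $c$ are mapped into $N(z)$.

Move $c$ to $z$, and map $y$ to the vacated vertex $\varphi(c)$. This is an embedding of $S+y$ with image $U\cup\{z\}$. It is good, contrary to maximality.
\end{claimproof}

\begin{claim}\label{cl:branch}
$N(w)\subseteq U$.
\end{claim}

\begin{claimproof}
Suppose that $w$ has a free neighbor $z$. Since $|R|\ge k\ge|B_v|$ and $x\in B_v\setminus R$, some branch $F$ contains a vertex $c$ with $\varphi(c)\in N(v)$. Let $r$ be the child of $t$ in $F$. We will move all of $F$ to free vertices, sending $r$ to $z$, and then map $y$ to the vacated vertex $\varphi(c)$. As $x\notin V(F)$, this gives an embedding of $S+y$. Let $U'$ denote its image. To contradict maximality, it suffices to place $F$ so that $|A\cup U'|\ge|T|$.

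By Claim~\ref{cl:swap}, every free vertex has more than $3k$ free neighbors. Recall that $|F|\le k$.
\begin{itemize}
\item If $|A\setminus U|\ge2k$, embed $F$ in $G-U$ with $r$ at $z$, using Proposition~\ref{prop:greedy}. At least $k$ vertices of $A$ remain outside $U'$, so $|A\cup U'|\ge|U'|+k\ge\delta+k=|T|$.
\item If $|A\setminus U|<2k$, then every free vertex has more than $k$ neighbors outside $A\cup U$. Hence we can greedily embed $F$ with $r$ at $z$ and all other vertices outside $A\cup U$. The old image of $r$ was in $N(w)\subseteq A$, so the number of vertices mapped outside $A$ does not decrease. Therefore $|A\cup U'|\ge|A\cup U|\ge|T|$.\qedhere
\end{itemize}
\end{claimproof}

Since $|A\cup U|\ge|T|>|U|$, some vertex $z\in A$ is free. By Claim~\ref{cl:branch}, $z\notin N(w)$. By the definition of $A$, the vertex $z$ therefore has at least $\delta-2k$ neighbors in $N(w)\subseteq U$. This contradicts Claim~\ref{cl:swap}, so $S=T$.
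\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
One direction is Lemma~\ref{lem:exchange}. For the other, let $\sigma$ be an embedding of $T$, and put $w=\sigma(t)$ and $A=A_w$. Note that $w\in A$ and $|A|\ge\delta$. If $|A|\ge|T|$, then the map $t\mapsto w$ alone is a certificate. So assume that $|A|<|T|$.

\medskip\noindent\textsl{Case 1: every vertex of $T$ is within distance $k+2$ of $t$.}
Take the set $X$ given by Lemma~\ref{lem:outside}. The smallest subtree containing $X\cup\{t\}$ has at most $1+k(k+2)\le16k^2$ vertices. The restriction of $\sigma$ to it is a certificate.

\medskip\noindent\textsl{Case 2: $T$ has a path $P$ with $k+2$ edges that starts at $t$.}
We have $|A\setminus N(w)|<|T|-\delta=k$. A vertex outside $A$ thus has fewer than $\delta-2k$ neighbors in $N(w)$ and fewer than $k$ neighbors in $A\setminus N(w)$. Hence it has more than $k$ neighbors outside $A$.

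As $G$ is connected and $|G|\ge|T|>|A|$, there is a shortest path from $w$ to $V(G)\setminus A$. It has at most three edges, because every vertex of $A$ is within distance two of $w$. Prolong it greedily by $k-1$ edges in $G-A$. The resulting path starts at $w$, has at most $k+2$ edges, and has $k$ vertices outside $A$. Mapping an initial segment of $P$ onto it gives a certificate, since $|A|+k\ge|T|$.
\end{proof}

\section{Final proof: The algorithm}

It remains to search for certificates. This is a routine application of color coding~\cite{AYZ95}, which we include for completeness. It relies on the following result.

\begin{proposition}[\cite{NSS95}]\label{prop:hash}
Given an $n$-element set $V$ and an integer $1\le s\le n$, one can deterministically construct, in time $2^{\Oh(s)}\cdot\polyn$, a family of maps $V\to\{1,\dots,s\}$ such that every subset of $V$ of size at most $s$ is mapped injectively by at least one of them.
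\end{proposition}

\begin{lemma}\label{lem:color}
Let $G$ be an $n$-vertex graph and $T$ a tree with $|T|\le n$. Let $t\in V(T)$, $w\in V(G)$, $A\subseteq V(G)$, and $1\le s\le n$. Consider the embeddings $\varphi$ of subtrees of $T$ that contain $t$ and have at most $s$ vertices, with $\varphi(t)=w$. The maximum of $|A\cup\Ima\varphi|$ over these embeddings can be computed deterministically in time $2^{\Oh(s)}\cdot\polyn$.
\end{lemma}

\begin{proof}
It suffices to maximize the number of vertices mapped outside $A$. We try every coloring $\chi\colon V(G)\to\{1,\dots,s\}$ from Proposition~\ref{prop:hash}, and for each one consider only embeddings whose image has pairwise distinct colors.

Root $T$ at $t$. Let $x$ be a vertex with children $x_1,\dots,x_d$, and let $0\le i\le d$, $v\in V(G)$, and $C\subseteq\{1,\dots,s\}$. Consider the subtrees with root $x$ that avoid $x_{i+1},\dots,x_d$, and their embeddings that send $x$ to $v$ and use each color of $C$ once and no other color. Let $f_i(x,v,C)$ be the largest number of vertices that such an embedding maps outside $A$, or $-\infty$ if there is none. Write $f(x,v,C)=f_d(x,v,C)$.

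We have $f_0(x,v,C)=|\{v\}\setminus A|$ if $C=\{\chi(v)\}$, and $f_0(x,v,C)=-\infty$ otherwise. For $i\ge1$, the child $x_i$ is either omitted or mapped to a neighbor $u$ of $v$. Parts that use disjoint sets of colors have disjoint images, so
\[
f_i(x,v,C)=\max\Bigl\{f_{i-1}(x,v,C),\ \max_{u\in N(v),\ D\subseteq C}\bigl(f_{i-1}(x,v,C\setminus D)+f(x_i,u,D)\bigr)\Bigr\}.
\]
All values are computed bottom-up in time $3^s\cdot\polyn$. We return $|A|$ plus the maximum of $f(t,w,C)$ over all $\chi$ and $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:chvatal} we may assume that $k\ge2$, and we reject if $|T|>n$. Put $\delta=|T|-k$, so that $\delta\le\delta(G)$.

If $\delta<18k^2$, then $|T|<19k^2$. We apply Lemma~\ref{lem:color} with $A=\emptyset$, $s=|T|$, an arbitrary $t$, and every $w$. The graph $G$ contains $T$ exactly when one of the maxima equals $|T|$.

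Otherwise, we examine each connected component of $G$ with at least $|T|$ vertices separately. Together with $T$ and $k$, such a component forms a reduced instance. We count the inner vertices of $T$ and choose $t$ as in Theorem~\ref{thm:few} or Theorem~\ref{thm:many}, whichever applies. For every vertex $w$ of the component, we put $A=N(w)$ or $A=A_w$, respectively. All of this takes polynomial time. We then use Lemma~\ref{lem:color} with $s=16k^2$ to test whether a $(t,w,A)$-certificate exists. By the two theorems, $G$ contains $T$ if and only if one of these tests succeeds.

In both cases we make at most $n$ calls to Lemma~\ref{lem:color}, each with $s\le19k^2$. The total running time is $2^{\Oh(k^2)}\cdot\polyn$.
\end{proof}

\section{Conclusion}

We have reduced \textsc{Tree Containment} above minimum degree to the search for a subtree with $\Oh(k^2)$ vertices that has enough vertices mapped outside one explicit set. The proof is constructive: each exchange in Lemma~\ref{lem:exchange} takes polynomial time and enlarges the embedded subtree, so the algorithm can also output an embedding of $T$.

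Two questions from~\cite{FGSS24} are not settled here. The first is whether the dependence on $k$ can be improved to $2^{\Oh(k\log k)}$ or $2^{\Oh(k)}$. In our proof the square arises twice: in the lower bound on $\delta$ in Definition~\ref{def:reduced}, and in the size of the certificate in Case~1 of Theorem~\ref{thm:many}. The second is whether the result extends to forests $F$ with the parameter $|E(F)|-\delta(G)$.

\end{document}
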